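\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Hopf actions on regular algebras of dimension three]
{An elementary proof of the L\"u--Mao--Zhang theorem on Hopf actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u, Mao and Zhang proved that, for six families of Artin--Schelter
regular algebras of dimension three, every finite dimensional Hopf algebra
acting inner faithfully and homogeneously is a commutative group algebra.
We prove this directly from the defining relations, using linear algebra
and the finiteness of the order of the antipode.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

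We work over a fixed field $k$, which is algebraically closed and has
characteristic zero.

Chan--Kirkman--Walton--Zhang asked for a description of the finite
dimensional Hopf actions with trivial homological determinant on
Artin--Schelter (AS) regular algebras of dimension three
\cite[Question 8.1]{CKWZ}. A first step is to decide when groups account
for all Hopf actions.

\begin{question}\label{que}
For which of these algebras does every homogeneous action of a finite
dimensional Hopf algebra factor through a group algebra?
\end{question}

L\"u--Mao--Zhang \cite{LMZ} studied this question for the algebras below.
We keep their names for the algebras, but write $x,y,z$ for their
$t_1,t_2,t_3$. All parameters other than $\alpha$ and $c$ are nonzero
scalars.

The algebras $A(1)$ and $A(2)$ are $k\langle x,y,z\rangle/(f_1,f_2,f_3)$ with
\begin{equation}\tag{E0.1.1}
f_1=zy-p_{23}yz-cx^2,\qquad f_2=zx-p_{13}xz,\qquad f_3=yx-p_{12}xy.
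\end{equation}
Here $c=0$ for $A(1)$, while $c=p_{12}=p_{13}=1$ and $p_{23}=p$ for $A(2)$.
We put $p_{31}=p_{13}^{-1}$.

The algebras $A(3)$ (for $c=1$) and $A(4)$ (for $c=0$) have the same
generators, with
\begin{equation}\tag{E0.1.2}
f_1=zy-q(y+cx)z,\qquad f_2=zx-qxz,\qquad f_3=yx+x^2-xy.
\end{equation}

The algebra $A(5)$ again has these generators, with
\begin{equation}\tag{E0.1.3}
\begin{gathered}
f_1=(z+y+x)y-(y+x)z,\qquad f_2=(z+y+x)x-xz,\\
f_3=yx+x^2-xy.
\end{gathered}
\end{equation}

The down-up algebra $A(6)$ is $k\langle x,y\rangle/(f_1,f_2)$ with
\begin{equation}\tag{E0.1.4}
f_1=xy^2-\alpha yxy-\beta y^2x,\qquad f_2=x^2y-\alpha xyx-\beta yx^2.
\end{equation}

Finally, $A(7)$ is $k\langle x,y\rangle/(f_1,f_2)$ with
\begin{equation}\tag{E0.1.5}
f_1=xy^2+py^2x,\qquad f_2=x^2y-pyx^2.
\end{equation}

Our purpose is to give a short proof of the main theorem of \cite{LMZ}.

\begin{theorem}\cite[Theorem 0.4]{LMZ}\label{main}
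Suppose that $H$ acts on $A$ as in Hypothesis {\rm\ref{hyp}}. In each of
the following cases, $H$ is a commutative group algebra.
\begin{enumerate}
\item $A=A(1)$, and none of $p_{12}^{-2}p_{23}p_{31}$,
$p_{31}^{-2}p_{12}p_{23}$, $p_{23}^{-2}p_{31}p_{12}$ is a root of unity.
\item $A=A(2)$, and $p$ is not a root of unity.
\item $A=A(3)$, and $q$ is not a root of unity.
\item $A=A(4)$, and $q$ is not a root of unity.
\item $A=A(5)$.
\item $A=A(6)$, $\alpha\neq0$, and $\beta$ is not a root of unity.
\end{enumerate}
\end{theorem}

The proof in \cite{LMZ} has three stages. It computes the Nakayama
automorphisms from the formulas of \cite{RRZ1} for graded twists and for
quotients by normal elements. It then applies the homological identity of
Chan--Walton--Zhang \cite[Theorem 0.1]{CWZ}, in the form
\cite[Theorem 4.3]{RRZ2}, which rests on the Frobenius structure of the
Ext-algebra. Lastly it analyzes the coaction entry by entry for each Jordan
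type. Walton--Wang \cite[Theorem 5.6]{WW} shortened the last stage by a
centralizer argument, which shows that the dual of $H$ is a group algebra.
Their theorem still relies on the homological identity, and one needs to
know the Nakayama automorphism in order to apply it.

The proof given here uses no homological algebra, and does not use that
$A$ is regular or noetherian. For each algebra we write down one identity
$$\textstyle\sum_i a_if_i=\sum_i f_ib_i$$
in the free algebra, where $(a_i)$ and $(b_i)$ are bases of $A_1$. Applying
the coaction to the two sides shows that a power of the linear map
$\mu\colon a_i\mapsto b_i$ commutes with $H$. On each Jordan block of $\mu$
this forces $H$ to act by a character, and the relations force these
characters to commute. Beyond textbook facts, the only input is the
following classical result, which the earlier proof also needs.

\begin{theorem}[Radford \cite{Ra}]\label{radford}
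The antipode of a finite dimensional Hopf algebra has finite order.
\end{theorem}

The idea of controlling $H$ by a power of $\mu$ belongs to \cite{CWZ,LMZ},
and the use of the centralizer of that power to \cite{WW}. The element
$\sum a_if_i$ and its twist go back to Artin--Schelter \cite{AS}; see
\cite{DV,MS} for the general theory of twisted superpotentials. The matrix
inversion in Lemma \ref{power} is of the kind used in \cite[Section 3]{CWZ}
for Frobenius algebras, and by Bichon--Dubois-Violette \cite{BD} and
Chirvasitu--Walton--Wang \cite{CWW} for universal quantum groups. The
authors of \cite{CWW} suggest relating their work to \cite{LMZ}. For group
gradings, the formula in Lemma \ref{power} appears in Buzaglo--Rogalski
\cite[Section 2]{BR}. Our contribution is the resulting direct proof of
Theorem \ref{main}.

The same lemmas yield the semisimple companion of Theorem \ref{main}.

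\begin{theorem}\cite[Theorem 0.5]{LMZ}\label{semisimple}
Suppose that $H$ is semisimple and acts on $A$ as in Hypothesis
{\rm\ref{hyp}}.
\begin{enumerate}
\item If $A$ is $A(3)$ or $A(4)$, then $H$ is a commutative group algebra.
\end{enumerate}
Suppose in addition that the homological determinant is trivial.
\begin{enumerate}
\item[(2)] If $A=A(1)$ and none of the three scalars in Theorem
{\rm\ref{main}(1)} equals $1$, or if $A=A(2)$ and $p^2\neq1$, then $H$ is a
commutative group algebra.
\item[(3)] If $A=A(6)$ and $\beta^2\neq1$, or if $A=A(7)$ and $p^2\neq-1$,
then $H$ is the dual of a group algebra.
\end{enumerate}
\end{theorem}

The five-dimensional examples mentioned in \cite{LMZ} after these two
theorems are not part of their statements, and we do not treat them.

Section \ref{sec1} lists the identities and the maps $\mu$. Theorem
\ref{main} is proved in Section \ref{sec2}, and Theorem \ref{semisimple} in
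Section \ref{sec3}.

\section{The superpotential and its twist}\label{sec1}

Let $A$ be one of $A(1),\dots,A(7)$. Write $A=TV/(R)$, where $V=A_1$ and
$R\subset V^{\otimes m}$ is the span of the $f_i$; thus $m$ is $2$ or $3$.
All products in this section are taken in $TV$.

Order the words of a given length lexicographically, with $x<y<z$. The
leading word of an element is the largest word occurring in it. The leading
words of the $f_i$ are $zy,zx,yx$ if $m=2$, and $y^2x,yx^2$ if $m=3$. As
these are distinct, the $f_i$ form a basis of $R$, and every nonzero
element of $R$ has one of these leading words.

\begin{lemma}\label{line}
The space $VR\cap RV$ has dimension at most one.
\end{lemma}

\begin{proof}
The leading word of a nonzero element of $VR$ ends with the leading word of
some $f_i$. That of a nonzero element of $RV$ begins with the leading word
of some $f_j$. The only word of length $m+1$ with both properties is $zyx$
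if $m=2$, and $y^2x^2$ if $m=3$. So all nonzero elements of $VR\cap RV$
have the same leading word.
\end{proof}

\begin{lemma}\label{potential}
There are bases $(a_i)$ and $(b_i)$ of $V$ such that
\begin{equation}\label{w}\tag{E1.2.1}
w:=\sum_i a_if_i=\sum_i f_ib_i.
\end{equation}
Consequently $VR\cap RV=kw$.
\end{lemma}

\begin{proof}
In each case we display both sides and their common expansion. We also
record the linear map $\mu\colon V\to V$ defined by $\mu(a_i)=b_i$.

For $A(1)$ and $A(2)$, where $cp_{12}p_{13}=c$,
\begin{align*}
w&=p_{12}p_{13}\,xf_1-p_{23}\,yf_2+zf_3
  =f_1x-p_{12}\,f_2y+p_{13}p_{23}\,f_3z\\
 &=zyx-p_{12}zxy-p_{23}yzx+p_{13}p_{23}yxz
   +p_{12}p_{13}(xzy-p_{23}xyz)-cx^3,
\end{align*}
\begin{equation}\label{mu12}\tag{E1.2.2}
\mu\colon\ x\mapsto (p_{12}p_{13})^{-1}x,\quad
y\mapsto p_{12}p_{23}^{-1}y,\quad z\mapsto p_{13}p_{23}z.
\end{equation}

For $A(3)$ and $A(4)$,
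\begin{align*}
w&=qxf_1-q\bigl(y+(c+1)x\bigr)f_2+zf_3=f_1x+f_2(x-y)+q^2f_3z\\
 &=zf_3+q\bigl(xzy-yzx-(c+1)xzx\bigr)+q^2f_3z,
\end{align*}
\begin{equation}\label{mu34}\tag{E1.2.3}
\mu\colon\ x\mapsto q^{-1}x,\quad
y\mapsto q^{-1}\bigl(y-(c+2)x\bigr),\quad z\mapsto q^2z.
\end{equation}

For $A(5)$,
\begin{align*}
w&=xf_1-(y+2x)f_2+(z+2y+3x)f_3=f_1x+f_2(x-y)+f_3(z-y)\\
 &=zf_3+y(xz-zx+yx-2xy+x^2)\\
 &\qquad+x(zy-yz+xz-2zx+y^2+yx-2xy+x^2),
\end{align*}
\begin{equation}\label{mu5}\tag{E1.2.4}
\mu\colon\ x\mapsto x,\quad y\mapsto y-3x,\quad z\mapsto z-3y+3x.
\end{equation}

For $A(6)$,
\begin{align*}
w&=xf_1-\beta yf_2=-\beta f_1x+f_2y\\
 &=x^2y^2-\alpha xyxy-\beta(xy^2x+yx^2y)+\alpha\beta yxyx+\beta^2y^2x^2,
\end{align*}
\begin{equation}\label{mu6}\tag{E1.2.5}
\mu\colon\ x\mapsto-\beta x,\quad y\mapsto-\beta^{-1}y.
\end{equation}

For $A(7)$,
$$w=xf_1-pyf_2=pf_1x+f_2y=x^2y^2+p(xy^2x-yx^2y)+p^2y^2x^2,$$
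\begin{equation}\label{mu7}\tag{E1.2.6}
\mu\colon\ x\mapsto px,\quad y\mapsto-p^{-1}y.
\end{equation}

Since $w\neq0$, the last assertion follows from Lemma \ref{line}.
\end{proof}

These maps agree with the Nakayama automorphisms found in
\cite[Section 1]{LMZ}, but we shall not need this.

\section{Hopf actions and a power of $\mu$}\label{sec2}

From now on we make the same assumptions as \cite{CWZ,LMZ}.

\begin{hypothesis}\label{hyp}
$H$ is a finite dimensional Hopf algebra, and $A$ is a left $H$-module
algebra. The action preserves the grading. It is inner faithful, that is,
no nonzero Hopf ideal of $H$ annihilates $A$.
\end{hypothesis}

Let $K=H^*$, with antipode $S$, and let $\rho\colon A\to A\otimes K$ be the
corresponding coaction. The coaction on $V$ makes $TV$ a comodule algebra,
and the projection $TV\to A$ is colinear. Hence $R$ is a subcomodule of
$TV$, and so is $VR\cap RV=kw$. Therefore
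$$\rho(w)=w\otimes D$$
for a grouplike element $D\in K$. Distinct grouplike elements are linearly
independent, so $D$ has finite order. By Theorem \ref{radford} we can fix
$N\geq1$ with $D^N=1$ and $S^{2N}=\mathrm{id}$.

\begin{lemma}\label{power}
Define $\phi\colon K\to K$ by $\phi(u)=D^{-1}S^2(u)D$. Then
$\rho\circ\mu=(\mu\otimes\phi)\circ\rho$ on $V$. In particular, $\mu^N$ is
colinear.
\end{lemma}

\begin{proof}
Define matrices $X,Y,Z$ over $K$ by
$$\rho(a_j)=\sum_i a_i\otimes X_{ij},\qquad
\rho(b_j)=\sum_i b_i\otimes Y_{ij},\qquad
\rho(f_j)=\sum_i f_i\otimes Z_{ij}.$$
Apply $\rho$ to the two expressions for $w$ in \eqref{w}. The products
$a_if_l$ are linearly independent in $TV$, as are the products $f_ib_l$.
Comparing their coefficients gives
$$\sum_j X_{ij}Z_{lj}=\delta_{il}D,\qquad
\sum_j Z_{ij}Y_{lj}=\delta_{il}D.$$
By the antipode axiom, $X^{-1}=(S(X_{ij}))$ and $Z^{-1}=(S(Z_{ij}))$. The
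two equations therefore say that $Z_{ji}=S(X_{ij})D$ and
$Y_{ij}=S(Z_{ji})D$. Thus
$$Y_{ij}=S\bigl(S(X_{ij})D\bigr)D=D^{-1}S^2(X_{ij})D=\phi(X_{ij}),$$
which is the first assertion. Iterating it gives
$\rho\circ\mu^N=(\mu^N\otimes\phi^N)\circ\rho$. Since $S^2(D)=D$, we have
$\phi^N(u)=D^{-N}S^{2N}(u)D^N=u$.
\end{proof}

The next lemma handles Jordan blocks of all sizes at once. As in
\cite[Lemma 3.1]{LMZ}, the point is that $K$ has no nonzero primitive
element.

\begin{lemma}\label{block}
Let $E$ be a finite dimensional $K$-comodule with a colinear endomorphism
that consists of a single Jordan block. Then there is a grouplike element
$g$ such that $\rho(v)=v\otimes g$ for all $v\in E$.
\end{lemma}

\begin{proof}
Subtracting the eigenvalue gives a colinear nilpotent map $J$ and a basis
$e,Je,\dots,J^{d-1}e$ of $E$. Write $\rho(e)=\sum_{i<d}J^ie\otimes c_i$. By
colinearity, $\rho(v)=\sum_{i<d}J^iv\otimes c_i$ for every $v\in E$. The
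comodule axioms now give
$$\epsilon(c_0)=1,\qquad
\Delta(c_n)=\sum_{i+j=n}c_i\otimes c_j\quad(0\leq n<d).$$
So $g=c_0$ is grouplike, and it remains to show that $c_n=0$ for $n\geq1$.

Otherwise take the least $n\geq1$ with $c_n\neq0$, and put $u=g^{-1}c_n$.
Then $u\neq0$ and $\Delta(u)=u\otimes1+1\otimes u$, so $u\notin k$. Since
$K$ is finite dimensional, $u$ satisfies a relation
$u^s=\sum_{i<s}\gamma_iu^i$ of minimal degree $s\geq2$. Apply $\Delta$, and
expand both sides in the linearly independent elements $u^i\otimes u^j$
with $i,j<s$. The coefficient of $u^{s-1}\otimes u$ is $s$ on the left and
$0$ on the right. This is impossible in characteristic zero.
\end{proof}

\begin{lemma}\label{group}
Suppose that $V$ has a basis of elements $v$ with $\rho(v)=v\otimes g_v$.
Let $G$ be the group generated by the grouplike elements $g_v$.
\begin{enumerate}
\item $H\cong(kG)^*$. If $G$ is abelian, then $H$ is a commutative group
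algebra.
\item Suppose that the basis consists of the given generators, and that $A$
is one of $A(1),\dots,A(4)$, or is $A(6)$ with $\alpha\neq0$. Then $G$ is
abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Hopf subalgebra $kG\subset K$ satisfies
$\rho(A)\subset A\otimes kG$. Its orthogonal in $H$ is thus a Hopf ideal
annihilating $A$. By inner faithfulness, $K=kG$. If $G$ is abelian, then
$(kG)^*$ is the group algebra of the character group of $G$.

(2) The coaction is a $G$-grading of $TV$ in which every word is
homogeneous, and $R$ is a graded subspace. For the algebras listed, no $f_i$
involves the leading word of another relation. Consider a homogeneous
component of $f_i$ that does not contain the leading word of $f_i$. It lies
in $R$ and involves the leading word of no relation, so it is zero. Hence
all words occurring in $f_i$ have the same degree in $G$.

For $A(1),\dots,A(4)$, the pairs of words $\{zy,yz\}$, $\{zx,xz\}$ and
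$\{yx,xy\}$ occur in $f_1$, $f_2$ and $f_3$ respectively. So $g_x,g_y,g_z$
commute. For $A(6)$ with $\alpha\neq0$, both $x^2y$ and $xyx$ occur in
$f_2$, so $g_xg_y=g_yg_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From \eqref{mu12}--\eqref{mu6} we read off a decomposition of $V$ into
Jordan blocks of $\mu$:
$$\begin{array}{c|c|c}
\text{case}&\text{blocks}&\text{eigenvalues}\\ \hline
(1)&kx,\ ky,\ kz&(p_{12}p_{13})^{-1},\ p_{12}p_{23}^{-1},\ p_{13}p_{23}\\
(2)&kx,\ ky,\ kz&1,\ p^{-1},\ p\\
(3),(4)&kx+ky,\ kz&q^{-1},\ q^2\\
(5)&V&1\\
(6)&kx,\ ky&-\beta,\ -\beta^{-1}
\end{array}$$
In each row, the hypothesis says that no ratio of the eigenvalues of two
different blocks is a root of unity. In case (1) these ratios are, up to
inversion, the three scalars in the statement. So the blocks are the
generalized eigenspaces of $\mu^N$, and by Lemma \ref{power} they are
subcomodules.

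On a block write $\mu=\lambda(1+J)$ with $J$ nilpotent. Then
$$\mu^N-\lambda^N=\lambda^NJ\Bigl(N+\tbinom N2J+\cdots\Bigr).$$
The last factor is invertible and commutes with $J$, so $\mu^N$ is still a
single Jordan block there. Each generator $v$ lies in a block, so Lemma
\ref{block} gives $\rho(v)=v\otimes g_v$.

In case (5) there is only one block, so the $g_v$ are equal and generate a
cyclic group. In the other cases they commute by Lemma \ref{group}(2). Lemma
\ref{group}(1) completes the proof.
\end{proof}

\section{Semisimple Hopf actions}\label{sec3}

For Theorem \ref{semisimple}(2,3) we use two further results, neither of
which entered the proof of Theorem \ref{main}. Let $H$ be semisimple.
\begin{enumerate}
\item[(a)] The antipode of $H$, and hence that of $K$, has square equal to
the identity (Larson--Radford \cite{LR1,LR2}).
\item[(b)] If $H$ acts homogeneously on an $m$-Koszul AS regular algebra,
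then the homological determinant is the character by which $H$ acts on the
twisted superpotential (Crawford \cite[Theorem 3.2]{Cr}; see also
\cite{CWW}).
\end{enumerate}
An AS regular algebra of dimension three generated in degree one is
$m$-Koszul, and its superpotential spans $VR\cap RV$ \cite{AS,MS}. So for
our algebras, trivial homological determinant means that $D=1$.

\begin{proof}[Proof of Theorem \ref{semisimple}]
(1) By \eqref{mu34}, the nilpotent part of $\mu^N$ is a nonzero multiple of
the map $J$ with $Jy=x$ and $Jx=Jz=0$. The nilpotent part is a polynomial in
$\mu^N$, so $J$ is colinear by Lemma \ref{power}. Its image $kx$ and its
kernel $U=kx+kz$ are therefore subcomodules.

By semisimplicity there are decompositions of comodules $U=kx\oplus kz'$ and
$V=U\oplus ky'$, where $z'=z+\gamma x$ for some $\gamma\in k$. As $J$ maps
$ky'$ onto $kx$, we have $g_{y'}=g_x$. Every nonzero element of the
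subcomodule $R\cap U^{\otimes2}$ has leading word $zx$. So this subcomodule
is the line spanned by
$$f_2=z'x-qxz'+\gamma(q-1)x^2.$$
Thus $f_2$ is homogeneous, and $g_{z'}g_x=g_xg_{z'}$. Now apply Lemma
\ref{group}(1) to the basis $x,y',z'$.

(2,3) By (a) and (b) we may take $N=1$, so $\mu$ itself is colinear. By
\eqref{mu12}, \eqref{mu6} and \eqref{mu7}, the generators are eigenvectors
of $\mu$ with pairwise distinct eigenvalues. Each of them therefore spans a
subcomodule, and both assertions follow from Lemma \ref{group}.
\end{proof}

\end{document}
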